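\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\def\A{\mathbb{A}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\M{\mathbb{M}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Nc{\mathcal{N}}
\def\Vc{\mathcal{V}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title{Sharp conditions for the Malliavin differentiability\\ of Lipschitz BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how integrable the Malliavin derivative of a random Lipschitz generator must be for the solution of a BSDE to be Malliavin differentiable. In the square integrable setting, suppose that this derivative is $\theta$-H\"older in $(y,z)$, with a constant in $L^r(dt\otimes\P)$. Its square integrability along the solution is then sufficient exactly when $r\geq 2/(2-\theta)$. No assumption is made on difference quotients, and the generator need not be differentiable in $(y,z)$. Below the threshold, we construct a scalar BSDE with Malliavin differentiable data whose solution is not even in $\D^{1,1}$.
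\end{abstract}

\noindent\textit{Key words:} Malliavin calculus; BSDEs; Cameron--Martin shifts; endpoint estimates.

\vspace{0.5em}
\noindent\textit{AMS 2010 subject classification:} Primary: 60H10; Secondary: 60H07.

\section{Introduction}

A backward stochastic differential equation (BSDE) driven by a Brownian motion $W$ is an equation of the form
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad t\in[0,T],
\end{equation}
where the terminal condition $\xi$ and the generator $f$ may both depend on the path of $W$. The Malliavin derivative of the solution is used to identify $Z$, to analyse numerical schemes and to study the laws of $Y$ and $Z$. This leads to the following question.
\begin{center}
\emph{When does the solution inherit the Malliavin differentiability of the data?}
\end{center}
Write $u=(y,z)$ and $U=(Y,Z)$, and let $\nabla f(t,u)$ be the Malliavin derivative of $f(t,u)$ at fixed $u$. Formal differentiation of \eqref{bsde} gives a linear BSDE with data $\nabla\xi$ and $\nabla f(t,U_t)$. For a generator which is Lipschitz in $u$, one would therefore like to assume nothing more than
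\begin{itemize}
\item[(D)] $\xi\in\D^{1,2}$, $f(\cdot,u)\in L^2([0,T];\D^{1,2})$ for every $u$, and $\E\int_0^T|\nabla f(t,U_t)|^2dt<\infty$.
\end{itemize}
Pardoux and Peng \cite{PP} treated the Markovian case. For random generators of class $C^1$ in $u$, the basic results add to (D) one of the following requirements.
\begin{itemize}
\item[(EPQ)] El Karoui, Peng and Quenez \cite[Proposition 5.3]{EPQ}: the data have fourth moments, and $\nabla f$ is Lipschitz in $u$ with a random constant $K$ such that $\E[(\int_0^TK_t^2dt)^2]<\infty$. It is observed in \cite{MPR} that the exponent $4$ can be replaced by $2+\eps$.
\item[(GS)] Geiss and Steinicke \cite{GS} (see also \cite{GS2}): $\nabla f(t,u)$ has a square integrable bound which does not depend on $u$, and is locally uniformly continuous in $u$.
\item[(MPR)] Mastrolia, Possama\"i and R\'eveillac \cite[Theorem 5.1]{MPR}: for each Cameron--Martin direction $h$, the quotients
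\begin{equation}\label{frozen}
\eps^{-1}\big(f(t,\omega+\eps h,U_t(\omega))-f(t,\omega,U_t(\omega))\big)
\end{equation}
converge to $\langle\nabla f(t,U_t),h\rangle$ in $L^r(\Omega;L^1([0,T]))$ for some $r>1$. This is their Assumption $(H_1)$. They also impose a continuity condition $(H_2)$ on $\partial_uf$.
\end{itemize}
The last result was extended to stochastic Lipschitz generators in \cite{Mas}. The coupling method of Geiss and Ylinen \cite{GY}, developed further in \cite{GZ,Zh}, avoids differentiability in $u$. Like (MPR), it deduces the regularity of the solution from estimates on the increments of the data. To our knowledge, these works do not decide whether (D) suffices by itself, nor how much has to be added to it.

\vspace{0.5em}
In this paper we answer both questions. Consider Lipschitz generators which satisfy (D), with $\nabla f$ continuous in $u$. Say that an extra condition is \emph{sufficient} if, for all such equations, it implies that $Y_t\in\D^{1,2}$ for every $t$ and that $Z\in L^2([0,T];\D^{1,2})$. Let $K\in L^r(dt\otimes\P)$ with $r\geq1$. We prove the following.
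\begin{itemize}
\item[(A)] For $0<\theta\leq1$, the condition $|\nabla f(t,u)-\nabla f(t,u')|\leq K_t|u-u'|^\theta$ is sufficient if and only if $r\geq 2/(2-\theta)$.
\item[(B)] For $0\leq\theta<2$, the condition $|\nabla f(t,u)|\leq K_t(1+|u|^\theta)$ is sufficient if and only if $r>2/(2-\theta)$.
\end{itemize}
Thus the fourth moments in (EPQ) can all be replaced by second moments, and this cannot be improved for $K$. Assumption (D) alone suffices for affine equations, but not in general. The positive statements follow from Theorem \ref{main}, which holds for systems, for $L^p$ data with any $p>1$, and for generators that are merely Lipschitz. It also contains \cite[Theorem 5.1]{MPR}, without $(H_2)$. The negative statements all follow from a single example, Theorem \ref{counter}.

\vspace{0.5em}
The main difficulty is the case of equality in (A). There, H\"older's inequality bounds \eqref{frozen} in $L^1$ at best, and Lipschitz BSDEs have no $L^1$ estimate, see Hu and Tang \cite{HT}. The failure of the endpoint in (B) shows that this obstruction is real. As in \cite{MPR}, we study the solution along the lines $x\mapsto\omega+xh$. We work in $L^r$ with $r-1$ of the order of a small number $\eta$, where the BSDE estimates lose a factor $e^{C/\eta}$, and we measure the increments in a H\"older norm of exponent $1-c\eta$. Cutting an increment into $N$ pieces gains a fixed power of $N$ on the dangerous term, at the cost of a factor $N^{c\eta}$ on the main one. For $N=e^{C'/\eta}$ the gain compensates the loss while the cost stays bounded, so we can let $\eta$ go to $0$. The dyadic chaining that we use is the one behind Young's integral \cite{Young}. Tracking constants as $r\downarrow1$ is in the spirit of Yano's extrapolation \cite{Yano}.

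\vspace{0.5em}
Section \ref{sec:prelim} fixes the notations, and Section \ref{sec:wiener} collects what we need on shifts of the Wiener space. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:appl} contains the applications, the counterexample and a comparison with earlier results. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $\Omega=C_0([0,T];\R^d)$, with the Wiener measure $\P$, the canonical process $W$ and its augmented filtration $(\Fc_t)$. We set $\mu=dt\otimes\P$. The solution of \eqref{bsde} takes values in $\R^n\times\R^{n\times d}$, and $|\cdot|$ denotes Euclidean and Hilbert--Schmidt norms. Processes are progressively measurable. We choose versions which are so for the raw filtration.

The Cameron--Martin space $H$ has the norm $|h|_H^2=\int_0^T|\dot h_t|^2dt$, and $W(h)=\int_0^T\dot h_t\cdot dW_t$. We denote by $H_b$ the subspace where $\dot h$ is bounded, and we fix an orthonormal basis $(h_k)$ of $H$ contained in $H_b$. For $r\geq1$, $\D^{1,r}$ is the closure of the smooth cylindrical functionals for the norm $\|X\|_r+\|\nabla X\|_r$, componentwise for vectors. We regard $\nabla X$ as a linear map on $H$, whose value at $h$ is $\nabla_hX$.

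For $a,b\in[1,\infty)$, $\M^{a,b}$ is the space of processes such that
\[
\|X\|_{\M^{a,b}}:=\E\Big[\Big(\int_0^T|X_t|^bdt\Big)^{a/b}\Big]^{1/a}<\infty .
\]
We put $\H^r=\M^{r,2}$ and $\A^r=\M^{r,1}$. The space $\S^r$ consists of the continuous processes with $\sup_t|X_t|\in L^r$. The symbol $\|\cdot\|_r$ is the norm of $L^r(\P)$ for random variables and of $L^r(\mu)$ for processes. Note that $\H^r\subset L^{r\wedge2}(\mu)$.

\subsection{Estimates for BSDEs}

We use the following result \cite[Proposition 3.2 and Theorem 4.2]{BDHPS}. Let $r>1$, $\xi\in L^r$, and let $f$ be $L$-Lipschitz in $u$ with $f(\cdot,0)\in\A^r$. Then \eqref{bsde} has a unique solution in $\S^r\times\H^r$. Its norm is at most $C(\|\xi\|_r+\|f(\cdot,0)\|_{\A^r})$, where $C$ depends only on $r,L,T$.

\begin{Lemma}\label{apriori}
Let $1<r_0\leq r$, and let $(y,z)\in\S^{r_0}\times\H^{r_0}$ satisfy $y_t=\zeta+\int_t^TR_sds-\int_t^Tz_sdW_s$. If $\zeta\in L^r$ and $|R|\leq\phi+L|(y,z)|$ with $\phi\in\A^r$, then
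\[
\|y\|_{\S^r}+\|z\|_{\H^r}+\|R\|_{\A^r}\leq C(r,L,T)\big(\|\zeta\|_r+\|\phi\|_{\A^r}\big).
\]
\end{Lemma}

\begin{proof}
Write $R=R'+B(y,z)$, where $|R'|\leq\phi$ and $B$ is a process of linear maps of rank at most one and norm at most $L$. The BSDE with generator $R'+Bu$ has a solution in $\S^r\times\H^r$. By uniqueness in $\S^{r_0}\times\H^{r_0}$, this solution is $(y,z)$.
\end{proof}

We also need an estimate whose dependence on $r$ is explicit. Given a time interval $[t_0,t_1]$, let $\Vc R=(y,z)$ solve $y_t=\int_t^{t_1}R_sds-\int_t^{t_1}z_sdW_s$ on it. For $\delta\in(0,1]$ and $r\in(1,2]$, set
\begin{equation}\label{weight}
\wn{X}_r:=\Big\|\1_{[t_0,t_1]}(t)\exp\Big(\frac{t-t_0}{(r-1)\delta}\Big)X_t\Big\|_r .
\end{equation}

\begin{Lemma}\label{volterra}
For every $R\in L^r(\mu)$, we have $\wn{\Vc R}_r\leq3\sqrt\delta\,\wn{R}_r$.
\end{Lemma}

The proof is given in the Appendix.

\section{Shifts on the Wiener space}\label{sec:wiener}

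Fix $h\in H$ with $|h|_H\leq1$. For a random variable, process or random field $X$, we write
\[
X^x(\omega):=X(\omega+xh),\qquad \Delta_IX:=X^{x_1}-X^{x_0}\quad\text{for }I=[x_0,x_1]\subset[0,1].
\]
The Cameron--Martin formula reads $\E[X^x]=\E[X\exp(xW(h)-x^2|h|_H^2/2)]$. We use its standard consequences freely. Shifts preserve null sets. For $1\leq r<r'$ they map $L^{r'}$ to $L^r$, $\S^{r'}$ to $\S^r$ and $\M^{r',b}$ to $\M^{r,b}$, uniformly in $|x|\leq1$. If $X$ is in $L^{r'}$ or $\M^{r',b}$, then $x\mapsto X^x$ is continuous in $L^r$ or $\M^{r,b}$. If $X_\eps\to X$ in measure as $\eps\downarrow0$, then $(X_\eps)^{\pm\eps}\to X$ in measure. Finally,
\begin{equation}\label{shiftint}
\Big(\int_t^TZ_sdW_s\Big)^x=\int_t^TZ^x_sdW_s+x\int_t^TZ_s^x\dot h_s\,ds .
\end{equation}
This is \cite[Lemma 3.4]{MPR} for $Z\in\H^2$. It extends by truncation to every $Z$ with $\int_0^T|Z_s|^2ds<\infty$ a.s.

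At the endpoint we cannot afford a fixed loss of integrability under shifts. We therefore introduce
\[
w:=e^{-|W(h)|},\qquad \P_h:=w\,\P,\qquad\mu_h:=dt\otimes\P_h .
\]

\begin{Lemma}\label{wlemma}
$(i)$ For $X\geq0$ and $|x|\leq1$, we have $\E[wX^x]\leq2\E[X]$.

\noindent$(ii)$ Let $p_0>1$ have conjugate exponent $p_0'$, and let $\eta>0$ be such that $\kappa:=2p_0'\eta<1$. Put $r=1/(1-\eta)$. Then every process $X$ satisfies
\[
\|X\|_r\leq(1+2T)e^{1/\eta}\,\|X\|_{L^1(\mu_h)}^{1-\kappa}\|X\|_{L^{p_0}(\mu_h)}^{\kappa}.
\]
\end{Lemma}

\begin{proof}
With $V=W(h)-x|h|_H^2$, the Cameron--Martin formula gives
\[
\E[wX^x]=\E\big[X\exp(-|V|+xV+x^2|h|_H^2/2)\big]\leq e^{1/2}\E[X].
\]
For $(ii)$, note that $1-\kappa+\kappa/p_0=1-2\eta$, so that $|X|\leq|wX|^{1-\kappa}|w^{1/p_0}X|^\kappa w^{-1}$. We apply H\"older's inequality and use $\|w^{-1}\|_{L^{1/\eta}(\mu)}\leq(2T)^\eta e^{1/(2\eta)}$.
\end{proof}

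The next lemma is a classical description of $\D^{1,q}$, see \cite{Sugita} and \cite[Section 4]{MPR}. A short proof is recalled in the Appendix.

\begin{Lemma}\label{sobolev}
$(i)$ If $X\in\D^{1,1}$, then $\Delta_IX=\int_I(\nabla_hX)^xdx$ a.s.

\noindent$(ii)$ If $X\in L^r$ with $r>1$ and $\eps^{-1}(X^\eps-X)\to\partial_hX$ in $L^1$ as $\eps\downarrow0$, then for every smooth cylindrical $\phi$,
\begin{equation}\label{ibp}
\E[\phi\,\partial_hX]=\E\big[X(\phi W(h)-\nabla_h\phi)\big].
\end{equation}
$(iii)$ Let $q\geq1$, $r>1$ and $X\in L^q\cap L^r$. Suppose that \eqref{ibp} holds for each $h=h_k$, with random variables $\partial_{h_k}X$ such that $(\sum_k|\partial_{h_k}X|^2)^{1/2}\in L^q$. Then $X\in\D^{1,q}$ and $\nabla_{h_k}X=\partial_{h_k}X$. It is enough to test \eqref{ibp} on a fixed countable family of functionals $\phi$.
\end{Lemma}

\section{Malliavin differentiability of the solution}\label{sec:main}

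Fix $1<q\leq p<\infty$. Our standing assumption is
\begin{itemize}
\item[(Lip)] $\xi\in L^p$, $f(\cdot,0)\in\H^p$, and $f$ is $L$-Lipschitz in $u=(y,z)$.
\end{itemize}
Let $U=(Y,Z)\in\S^p\times\H^p$ be the solution of \eqref{bsde}, and put $F_t:=f(t,U_t)$, so that $F\in\H^p$. For $0\leq\theta<p\wedge2$, set
\begin{equation}\label{ab}
a:=\frac{p}{p-\theta},\qquad b:=\frac2{2-\theta}.
\end{equation}
We consider the following conditions.
\begin{itemize}
\item[(D$_q$)] $\xi\in\D^{1,q}$. For every $u$, $f(t,u)\in\D^{1,1}$ for a.e.\ $t$ and $\nabla f(\cdot,u)$ is progressively measurable. Moreover $\Gamma\in\A^q$, where
\[
\Gamma_t:=\lim_{\rho\downarrow0}\ \sup\big\{|\nabla f(t,u)|:\ u\text{ rational},\ |u-U_t|<\rho\big\}.
\]
\item[(K)] There exist $\theta\in(0,p\wedge2)$, $\bar q>1$ and nonnegative processes $G\in\A^{\bar q}$ and $K\in\M^{a,b}$ such that, for every $u$,
\begin{equation}\label{K}
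|\nabla f(t,u)|\leq G_t+K_t|u-U_t|^\theta,\qquad\mu\text{-a.e.}
\end{equation}
\item[(H)] $\xi\in\D^{1,q}$. There exist $\bar q>1$ and a process $g\in\A^q$ of bounded linear maps $H\to\R^n$ such that, for every $h\in H_b$, the quotients \eqref{frozen} converge to $g(h)$ in $\A^{\bar q}$ as $\eps\downarrow0$. Under this assumption we put $\Gamma:=|g|$.
\end{itemize}

The definition of $\Gamma$ avoids evaluating $\nabla f$ at a random point, which is not meaningful in general (see \cite[Section 3.1]{Mas}). When $\nabla f$ is continuous in $u$, we simply have $\Gamma_t=|\nabla f(t,U_t)|$. Condition (K) is our replacement for $(H_1)$ and $(H_2)$. Its essential feature is that the exponents of $K$ are exactly conjugate to those of $|U|^\theta$. Condition (H) is $(H_1)$ itself. We include it because the second half of the proof covers it at no extra cost.

\begin{Theorem}\label{main}
Assume {\rm(Lip)}, together with either {\rm(D$_q$)} and {\rm(K)}, or {\rm(H)}.

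\noindent$(i)$ $Y_t\in\D^{1,q}$ for every $t$. For a.e.\ $t$, $Z_t\in\D^{1,q\wedge2}$ and $F_t\in\D^{1,1}$. Suitable versions of the derivatives satisfy
\begin{equation}\label{estimate}
\Big\|\sup_t|\nabla Y_t|\Big\|_q+\|\nabla Z\|_{\H^q}+\|\nabla F\|_{\A^q}\leq C\big(\|\xi\|_q+\|\nabla\xi\|_q+\|f(\cdot,0)\|_{\A^q}+\|\Gamma\|_{\A^q}\big),
\end{equation}
where $C$ depends only on $q,n,L,T$.

\noindent$(ii)$ For every $h\in H$ and $t\in[0,T]$,
\begin{equation}\label{linear}
\nabla_hY_t=\nabla_h\xi+\int_t^T\big(\nabla_hF_s-Z_s\dot h_s\big)ds-\int_t^T\nabla_hZ_s\,dW_s .
\end{equation}
$(iii)$ Suppose that {\rm(H)} holds, or that $\nabla f$ is continuous in $u$, in which case we set $g=\nabla f(\cdot,U)$. Then $\nabla F=g+A\,\nabla U$ for a process $A$ of linear maps with operator norm at most $L$. If $f$ is differentiable in $u$, one can take $A=\partial_uf(\cdot,U)$.
\end{Theorem}

When $\dot h$ vanishes on $[t,T]$, the term $Z\dot h$ drops out and \eqref{linear} is the usual linear BSDE for the derivative.

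To prepare the proof, fix $h\in H_b$ with $|h|_H\leq1$ and $|\dot h|\leq1$, and fix an exponent $1<q_0<\min(q,\bar q,2)$. For $I=[x_0,x_1]\subset[0,1]$, let $\Dc_m(I)$ be the partition of $I$ into $2^m$ equal intervals. Omitting the time variable, set
\[
R_I:=f^{x_1}(U^{x_0})-f^{x_0}(U^{x_0}),\qquad\text{so that}\qquad|\Delta_IF-R_I|\leq L|\Delta_IU| .
\]
By \eqref{shiftint}, for $t\leq t_1\leq T$,
\begin{equation}\label{increment}
\Delta_IY_t=\Delta_IY_{t_1}+\int_t^{t_1}\big(\Delta_IF_s-x_1\Delta_IZ_s\dot h_s-|I|Z_s^{x_0}\dot h_s\big)ds-\int_t^{t_1}\Delta_IZ_s\,dW_s .
\end{equation}
Lemma \ref{sobolev}$(i)$ also gives $\|\Delta_I\xi\|_{q_0}\leq C|I|$.

\subsection{A chain rule along lines}

\begin{Lemma}\label{chain}
Assume that $f$ is $L$-Lipschitz in $u$, that $f(t,u)\in\D^{1,1}$ as in {\rm(D$_q$)}, and that \eqref{K} holds with $G$, $K$ and $K|U|^\theta$ in $L^1(\mu)$. Then, for every $I$,
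\begin{equation}\label{RI}
|R_I|\leq\int_I\big(G^x+K^x|U^x-U^{x_0}|^\theta\big)dx,\qquad\mu\text{-a.e.}
\end{equation}
Suppose further that, on some time interval, $\Delta_IU=\int_I\dot U(x)dx$ for every $I$, where $\dot U$ is jointly measurable and $\int_0^1|\dot U(x)|dx<\infty$ a.e. For a process $g\in L^1(\mu)$ of bounded linear maps $H\to\R^n$, put
\[
\Gamma_{g,\rho}:=\sup\big\{|\nabla f(u)-g|:\ u\text{ rational},\ |u-U|<\rho\big\},\qquad\Gamma_g:=\lim_{\rho\downarrow0}\Gamma_{g,\rho}.
\]
Then, a.e.\ on that time interval,
\begin{equation}\label{star}
\Big|\Delta_IF-\int_Ig(h)^xdx\Big|\leq\int_I\big(|h|_H\,\Gamma_g^{\,x}+L|\dot U(x)|\big)dx .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $I$. By Lemmas \ref{wlemma}$(i)$ and \ref{sobolev}$(i)$ and Fubini's theorem, the following hold outside a $\mu$-null set. The shifts of $G$, $K$, $K|U|^\theta$ and $g$ are integrable in $x$. For every rational $u$, the shifted form of \eqref{K} holds for a.e.\ $x$, and $\Delta_Jf(u)=\int_J(\nabla_hf(u))^xdx$ for all $J\in\bigcup_m\Dc_m(I)$. Hence
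\[
|\Delta_If(u)|\leq\int_I\big(G^x+K^x|U^x-u|^\theta\big)dx
\]
for rational $u$. Both sides are continuous in $u$, and $u=U^{x_0}$ gives \eqref{RI}.

Under the further assumption, outside a null set, the continuous function $x\mapsto U^{x_0}+\int_{x_0}^x\dot U$ agrees with $U^x$ for a.e.\ $x\in I$ and at all dyadic points of $I$. Let $J=[x',x'']\in\Dc_m(I)$ be an interval on which its oscillation is less than $\rho$. Approximating $U^{x'}$ by rational points, we get
\begin{equation}\label{local}
\Big|R_J-\int_Jg(h)^xdx\Big|\leq|h|_H\int_J\Gamma_{g,\rho}^{\,x}\,dx .
\end{equation}
For $m$ large this applies to every $J\in\Dc_m(I)$. We sum over $J$ and use $|\Delta_JF-R_J|\leq L\int_J|\dot U|$. Since $\Gamma_{g,\rho}\leq|g|+G+K\rho^\theta$, we can then let $\rho\downarrow0$ by dominated convergence.
\end{proof}

\subsection{The endpoint estimate}

\begin{Proposition}\label{key}
Under {\rm(Lip)}, {\rm(D$_q$)} and {\rm(K)}, there is a constant $C$ such that $\|\Delta_IU\|_{q_0}\leq C|I|$ for all $I\subset[0,1]$.
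\end{Proposition}

\begin{proof}
Put $p_0=p\wedge2$ and $p_1=p\vee2$. Let $\eta>0$ be so small that
\[
r:=\frac1{1-\eta}\leq q_0,\qquad\kappa:=2p_0'\eta\leq\frac1{4p_1}.
\]
Note that $r-1\geq\eta$. \emph{No constant below depends on $\eta$, on $I$ or on the integer $m$.}

We will use the following observation twice. Work on a time interval $[t_0,t_1]$ such that
\begin{equation}\label{terminal}
\sup_I|I|^{-1}\|\Delta_IY_{t_1}\|_{q_0}<\infty .
\end{equation}
Suppose that $|\Delta_IF|\leq\int_IG^xdx+LP+B$, where $P,B\in L^r(\mu)$ are nonnegative and $P\geq|\Delta_IU|$. The drift in \eqref{increment} is then bounded by the sum of $\int_IG^xdx+|I||Z^{x_0}|$, $(L+1)P$ and $B$. Split it into three parts in proportion to these bounds. The first part has norm at most $C|I|$ in $\A^{q_0}$. Applying Lemma \ref{apriori} to this part and the terminal value, we obtain
\begin{equation}\label{split}
\Delta_IU=U'+\Vc R'+\Vc R'',\qquad\|U'\|_{q_0}\leq C|I|,\quad|R'|\leq(L+1)P,\quad|R''|\leq B .
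\end{equation}

\emph{Step 1: a H\"older bound with a large constant.} We claim that, on $[0,T]$,
\begin{equation}\label{holder}
\|\Delta_IU\|_r\leq e^{C/\eta}|I|^{1-\kappa}.
\end{equation}
By \eqref{RI} and the Lipschitz property of $f$, we have $|R_I|\leq\int_IG^xdx+B$, where
\[
B:=\min\Big(\int_IK^x|U^x-U^{x_0}|^\theta dx,\ |f^{x_0}(0)|+|f^{x_1}(0)|+2L|U^{x_0}|\Big).
\]
By Lemma \ref{wlemma}$(i)$, the processes $K^x$ and $U^x$ are bounded in $\M^{a,b}$ and $\H^p$ under $\P_h$. Since $1/a+\theta/p=1/b+\theta/2=1$, H\"older's inequality gives $\|B\|_{L^1(\mu_h)}\leq C|I|$. The second term of the minimum gives $\|B\|_{L^{p_0}(\mu_h)}\leq C$. Hence $\|B\|_r\leq e^{C/\eta}|I|^{1-\kappa}$ by Lemma \ref{wlemma}$(ii)$.

Apply \eqref{split} on $[0,T]$ with $P=|\Delta_IU|$, and use the norm \eqref{weight} with $3\sqrt\delta(L+1)=1/2$. Lemma \ref{volterra} gives
\[
\wn{\Delta_IU}_r\leq\wn{U'}_r+\tfrac12\wn{\Delta_IU}_r+\wn{B}_r .
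\]
All these norms are finite, and the weight lies between $1$ and $e^{T/(\delta\eta)}$. This proves \eqref{holder}.

\vspace{0.5em}
\emph{Step 2: the gain from subdivision.} For $x\in I$, let $\lfloor x\rfloor_l$ be the left endpoint of the interval of $\Dc_l(I)$ which contains $x$. Set
\[
\Sigma_l:=\sum_{J\in\Dc_l(I)}|\Delta_JU|,\qquad\Phi:=|F^{x_0}|+|F^{x_1}|,\qquad B_m:=\min\Big(\Phi,\int_IK^x|U^x-U^{\lfloor x\rfloor_m}|^\theta dx\Big).
\]
Summing \eqref{RI} over $\Dc_m(I)$, and using also $|\Delta_IF|\leq\Phi$, we find
\begin{equation}\label{subdiv}
|\Delta_IF|\leq\int_IG^xdx+L\Sigma_m+B_m .
\end{equation}
We claim that there is a constant $C_1$ such that
\begin{equation}\label{gain}
\|B_m\|_r\leq e^{C_1/\eta}\,2^{-\sigma m}|I|^{1-\kappa},\qquad\text{where }\sigma:=\frac{\theta\wedge1}{4p_1}.
\end{equation}
By \eqref{holder}, $\sum_l\int_I\|U^x-U^{\lfloor x\rfloor_l}\|_rdx<\infty$. So, for a.e.\ $(x,t,\omega)$,
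\[
U^x-U^{\lfloor x\rfloor_m}=\sum_{l>m}\big(U^{\lfloor x\rfloor_l}-U^{\lfloor x\rfloor_{l-1}}\big).
\]
On each interval of $\Dc_l(I)$, the $l$-th term is either zero or the increment of $U$ over the preceding interval. Its norm in $L^{p_1}(I,dx/|I|)$ is therefore at most $2^{-l/p_1}\Sigma_l$. Let $s:=p_1/(p_1-\theta)=a\wedge b$. H\"older's inequality in $x$ yields
\[
\int_IK^x|U^x-U^{\lfloor x\rfloor_m}|^\theta dx\leq|I|\,\bar K\,\Xi^\theta,\qquad\bar K:=\Big(\frac1{|I|}\int_I(K^x)^sdx\Big)^{1/s},\quad\Xi:=\sum_{l>m}2^{-l/p_1}\Sigma_l .
\]
Put $\lambda=2^{m/(2p_1)}$. Distinguishing the cases $\Phi\leq\lambda\Xi$ and $\Phi>\lambda\Xi$, we get
\[
B_m\leq\lambda\Xi+B',\qquad B':=\min\big(\Phi,\ |I|\lambda^{-\theta}\bar K\Phi^\theta\big).
\]
By \eqref{holder}, $\|\Sigma_l\|_r\leq e^{C/\eta}2^{l\kappa}|I|^{1-\kappa}$. Since $\kappa\leq1/(4p_1)$, it follows that
\[
\|\lambda\Xi\|_r\leq e^{C/\eta}2^{-m/(4p_1)}|I|^{1-\kappa}.
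\]
Next, $s\leq a$ and $s\leq b$, so Minkowski's inequality bounds $\bar K$ in $\M^{a,b}$ under $\P_h$. Also $\Phi$ is bounded in $\H^p$ under $\P_h$. Thus $\|B'\|_{L^1(\mu_h)}\leq C|I|\lambda^{-\theta}$ and $\|B'\|_{L^{p_0}(\mu_h)}\leq C$. Lemma \ref{wlemma}$(ii)$ gives $\|B'\|_r\leq e^{C/\eta}(|I|\lambda^{-\theta})^{1-\kappa}$, and \eqref{gain} follows.

\vspace{0.5em}
\emph{Step 3: a bound which is uniform in $\eta$.} Define $C_2$ and $\delta$ by
\[
C_2:=2\exp\big(2p_0'(C_1+2)/\sigma\big),\qquad3\sqrt\delta\,(L+1)C_2=\tfrac12 .
\]
Consider a time interval $[t_0,t_1]$ of length at most $\delta$ for which \eqref{terminal} holds. With this value of $\delta$ in \eqref{weight}, set
\[
\Nc(X):=\inf\big\{\wn{X'}_{q_0}+e^{1/\eta}\wn{X''}_r:\ X=X'+X''\big\}.
\]
If $|X|\leq\sum_j|X_j|$, then $\Nc(X)\leq\sum_j\Nc(X_j)$, as one sees by splitting $X$ proportionally. From \eqref{weight} and Lemma \ref{volterra},
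\[
\Nc(X)\leq e^{1/(q_0-1)}\|X\|_{q_0},\qquad\Nc(X)\leq e^{2/\eta}\|X\|_r,\qquad\Nc(\Vc X)\leq3\sqrt\delta\,\Nc(X).
\]
By Step 1, $M:=\sup_I|I|^{\kappa-1}\Nc(\Delta_IU)$ is finite. Moreover $\Nc(\Sigma_m)\leq2^{m\kappa}M|I|^{1-\kappa}$. In view of \eqref{subdiv}, we can apply \eqref{split} with $P=\Sigma_m$ and $B=B_m$. Together with \eqref{gain}, this gives, for every $m$,
\begin{equation}\label{recursion}
M\leq C+3\sqrt\delta\,(L+1)\,2^{m\kappa}M+3e^{(C_1+2)/\eta}\,2^{-\sigma m}.
\end{equation}
Let $m$ be the least integer such that $2^{\sigma m}\geq e^{(C_1+2)/\eta}$. Because $\kappa=2p_0'\eta$, we have $2^{m\kappa}\leq C_2$. Hence $M\leq C_3:=2(C+3)$, and $C_3$ does not depend on $\eta$.

For fixed $I$, we can therefore write $\Delta_IU=X'_\eta+X''_\eta$ on $[t_0,t_1]$, with
\[
\|X_\eta'\|_{q_0}\leq2C_3|I|^{1-\kappa},\qquad\|X''_\eta\|_r\leq2C_3e^{-1/\eta}.
\]
As $\eta\downarrow0$, $X'_\eta$ converges to $\Delta_IU$ in $L^1(\mu)$. Fatou's lemma gives $\|\1_{[t_0,t_1]}\Delta_IU\|_{q_0}\leq2C_3|I|$.

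\vspace{0.5em}
\emph{Step 4: backward induction.} A Lipschitz curve in the reflexive space $L^{q_0}(\mu)$ is the Bochner integral of a bounded derivative. So, on $[t_0,t_1]$, we have $\Delta_IU=\int_I\dot U(x)dx$ with $\dot U$ jointly measurable and $\|\dot U(x)\|_{q_0}\leq2C_3$. Lemma \ref{chain} with $g=0$ yields $\|\1_{[t_0,t_1]}\Delta_IF\|_{\A^{q_0}}\leq C|I|$. By \eqref{increment} and Lemma \ref{apriori}, \eqref{terminal} then holds at time $t_0$. It holds at time $T$, and $\delta$ was defined from the global estimate \eqref{gain} only. Finitely many steps therefore cover $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: inequality \eqref{star} holds on $[0,T]$.} Under (D$_q$) and (K), Proposition \ref{key} provides a derivative $\dot U$ which is bounded in $L^{q_0}(\mu)$. Lemma \ref{chain} gives \eqref{star} with $g=0$ and $\Gamma_g=\Gamma$. If $\nabla f$ is continuous in $u$, we use instead $g=\nabla f(\cdot,U)$, for which $\Gamma_g=0$.

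Under (H), take $q_1$ with $q_0<q_1<\min(q,\bar q,2)$. Lemma \ref{apriori}, applied to \eqref{increment}, shows that $\|U^\eps-U\|_{q_1}=O(\eps)$. After shifting, $x\mapsto U^x$ is again Lipschitz in $L^{q_0}(\mu)$. Furthermore $R_{[0,\eps]}-\int_0^\eps g(h)^xdx$ is $o(\eps)$ in $\A^{q_0}$. Shifting once more,
\[
\sum_{J\in\Dc_m(I)}\Big|R_J-\int_Jg(h)^xdx\Big|\longrightarrow0\quad\text{in }L^1(\mu)\text{ as }m\to\infty .
\]
This gives \eqref{star} with $\Gamma_g$ replaced by $0$. In every case, $|g|+\Gamma_g=\Gamma$.

\vspace{0.5em}
\emph{Step 2: directional derivatives.} By \eqref{star}, for a.e.\ $(t,\omega)$ the restriction of $x\mapsto F^x$ to the dyadic numbers extends to an absolutely continuous function. Its derivative $\dot F$ satisfies
\[
|\dot F(x)-g(h)^x|\leq|h|_H\Gamma_g^{\,x}+L|\dot U(x)|\quad\text{for a.e. }x.
\]
Hence $x\mapsto(U^x,F^x)$ is the Bochner integral of a bounded curve in $\A^{q_0}$. We differentiate it at a Lebesgue point $x$ where the last inequality holds $\mu$-a.e., and we shift back by $-x$. Fix $r_0\in(1,q_0)$. We obtain that $\eps^{-1}(U^\eps-U)$ and $\eps^{-1}(F^\eps-F)$ converge in $\A^{r_0}$, to limits such that
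\begin{equation}\label{pointwise}
|\partial_hF-g(h)|\leq|h|_H\Gamma_g+L|\partial_hU|,\qquad\mu\text{-a.e.}
\end{equation}
By \eqref{increment} and Lemma \ref{apriori}, $\eps^{-1}(U^\eps-U)$ converges in $\S^{r_0}\times\H^{r_0}$, and \eqref{linear} holds with $\partial_h$ in place of $\nabla_h$. By homogeneity, all this is true for every $h\in H_b$.

\vspace{0.5em}
\emph{Step 3: summation over a basis.} Apply Lemma \ref{sobolev}$(ii)$ to $Y_t$, and to the time integrals of $Z$ and $F$ against bounded deterministic functions. We find that \eqref{ibp} holds for $Y_t$ at every $t$, and for $Z_t$ and $F_t$ at a.e.\ $t$. In particular $\partial_hU$ and $\partial_hF$ are linear in $h$. Fix $j\geq1$, and set
\[
\mathsf U=(\mathsf Y,\mathsf Z):=(\partial_{h_k}U)_{k\leq j},\qquad\mathsf F:=(\partial_{h_k}F)_{k\leq j},\qquad\mathsf P_t:=\Big(\int_0^tZ_s\dot h_k(s)ds\Big)_{k\leq j}.
\]
Using \eqref{pointwise} for the rational combinations of $h_1,\dots,h_j$, we see that each of the $n$ rows of $\mathsf F$ has norm at most $\Gamma+L|\mathsf U|$. Bessel's inequality gives $|\mathsf P_t|^2\leq\int_0^t|Z_s|^2ds$. Now $(\mathsf Y-\mathsf P,\mathsf Z)$ solves a BSDE with terminal value $(\nabla_{h_k}\xi)_{k\leq j}-\mathsf P_T$ and drift $\mathsf F$, and
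\[
|\mathsf F|\leq\sqrt n\,(\Gamma+L|\mathsf P|)+\sqrt n\,L\,|(\mathsf Y-\mathsf P,\mathsf Z)| .
\]
By Lemma \ref{apriori} with exponent $q$, the sum $\|\mathsf Y\|_{\S^q}+\|\mathsf Z\|_{\H^q}+\|\mathsf F\|_{\A^q}$ is bounded by the right-hand side of \eqref{estimate}, uniformly in $j$. Monotone convergence and Lemma \ref{sobolev}$(iii)$ prove $(i)$. Statement $(ii)$ extends from the span of the $h_k$ to $H$ by density.

\vspace{0.5em}
\emph{Step 4: proof of $(iii)$.} Here $\Gamma_g=0$. So, outside a null set, $|(\nabla F-g)(h)|\leq L|\nabla U(h)|$ for all $h\in H$. We take $A=(\nabla F-g)(\nabla U)^+$, where $(\nabla U)^+$ is the pseudo-inverse of the finite rank map $\nabla U$.

For the last assertion, we first check that $\eps^{-1}R_{[0,\eps]}\to g(h)$ in measure. Under (H) this is assumed. Otherwise, \eqref{local} holds for $J=[0,\eps]$ outside the set $\{\int_0^\eps|\dot U|\geq\rho\}$, whose measure tends to $0$ with $\eps$. The right-hand side of \eqref{local} has norm at most $2\eps\|\Gamma_{g,\rho}\|_1$ in $L^1(\mu_h)$, and $\|\Gamma_{g,\rho}\|_1\to0$ as $\rho\downarrow0$. As $\eps^{-1}\int_0^\eps g(h)^xdx\to g(h)$ in $L^1(\mu)$, the claim follows. Next,
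\[
F^\eps-F-R_{[0,\eps]}=\big(f(U)-f(U^{-\eps})\big)^\eps,
\]
and $\eps^{-1}(U-U^{-\eps})\to\nabla_hU$ in measure. If $f$ is differentiable at $U$, dividing by $\eps$ gives $\nabla_hF-g(h)=\partial_uf(U)\nabla_hU$. \qed

\section{Applications and optimality}\label{sec:appl}

\subsection{H\"older and growth conditions}

Under a H\"older condition, Theorem \ref{main} becomes a characterization.

\begin{Corollary}\label{cor:holder}
Assume {\rm(Lip)}. Suppose that $f(t,u)\in\D^{1,1}$ as in {\rm(D$_q$)}, that $\nabla f(\cdot,0)\in L^1(\mu)$, and that for some $\theta\in(0,1]$ and $K\in\M^{a,b}$,
\begin{equation}\label{hol}
|\nabla f(t,u)-\nabla f(t,u')|\leq K_t|u-u'|^\theta\qquad\text{for all }u,u'.
\end{equation}
Then, for $1<q\leq p$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\xi\in\D^{1,q}$ and $\nabla f(\cdot,U)\in\A^q$.
\item[$(ii)$] $Y$, $Z$ and $F$ are Malliavin differentiable as in Theorem \ref{main}$(i)$, and the left-hand side of \eqref{estimate} is finite.
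\end{itemize}
\end{Corollary}

\begin{proof}
Put $g=\nabla f(\cdot,U)$. Then \eqref{K} holds with $G=|g|$, so $(i)$ implies $(ii)$ by Theorem \ref{main}.

Conversely, assume $(ii)$. Then $\xi=Y_T\in\D^{1,q}$. Since $|g|\leq|\nabla f(\cdot,0)|+K|U|^\theta\in L^1(\mu)$, Lemma \ref{chain} applies with $\dot U(x)=(\nabla_hU)^x$ and $\Gamma_g=0$. Also $\Delta_IF=\int_I(\nabla_hF)^xdx$. Differentiating \eqref{star} and shifting back, we get $|\nabla_hF-g(h)|\leq L|\nabla_hU|$ for $h\in H_b$. Summation over the basis gives $|g|\leq|\nabla F|+L|\nabla U|\in\A^q$.
\end{proof}

\begin{Corollary}\label{cor:growth}
Assume {\rm(Lip)} and {\rm(D$_q$)}. Let $0\leq\theta<p\wedge2$, and suppose that for every $u$,
\begin{equation}\label{gro}
|\nabla f(t,u)|\leq K_t(1+|u|^\theta),
\end{equation}
with $K\in\M^{\tilde a,b}$ for some $\tilde a>a$. Then the conclusions of Theorem \ref{main} hold.
\end{Corollary}

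\begin{proof}
Inequality \eqref{K} holds with $G=2K(1+|U|^\theta)$ and with $2K$ in place of $K$. If $\theta=0$, its second term can be dropped. By H\"older's inequality, $G\in\A^{\bar q}$ with $1/\bar q=1/\tilde a+\theta/p<1$.
\end{proof}

For $p=q=2$ we have $\M^{a,b}=L^{2/(2-\theta)}(\mu)$. The two corollaries then give the positive parts of (A) and (B).

\subsection{The affine case}

Take $n=d=1$ and $f(t,y,z)=\alpha_t+\beta_ty+\gamma_tz$, with $\beta$ and $\gamma$ bounded.

\begin{Corollary}
Let $\xi\in\D^{1,2}$ and $\alpha,\beta,\gamma\in L^2([0,T];\D^{1,2})$. The conclusions of Theorem \ref{main} hold with $q=2$ if and only if
\[
\E\Big[\Big(\int_0^T|Y_t\nabla\beta_t+Z_t\nabla\gamma_t|\,dt\Big)^2\Big]<\infty .
\]
In particular, {\rm(D)} alone is sufficient for affine equations.
\end{Corollary}

\begin{proof}
Apply Corollary \ref{cor:holder} with $p=q=2$, $\theta=1$ and $K=|\nabla\beta|+|\nabla\gamma|\in\H^2$.
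\end{proof}

In \cite[Section 6.2]{MPR}, the difference quotients of $\beta$ and $\gamma$ were required to converge in $L^{2+\eps}(\mu)$.

\subsection{A counterexample}

\begin{Theorem}\label{counter}
Let $p>1$, $n=d=1$ and $T=2$. There exist $\xi\in\D^{1,p}$ and a generator $f(t,\omega,z)$ with the following properties.
\begin{itemize}
\item[$(i)$] $f(\cdot,0)=0$, and $f$ is smooth in $z$. The derivative $\partial_zf$ is bounded and continuous in $(\omega,z)$. For each $z$, $f(\cdot,z)$ and $\nabla f(\cdot,z)$ are bounded.
\item[$(ii)$] $\sup_t|\nabla f(t,Z_t)|\in L^p$.
\item[$(iii)$] For each $\theta\in(0,1]$, \eqref{hol} holds with $\sup_tK_t\in L^r$ for every $r<p/(p-\theta)$.
\item[$(iv)$] For each $\theta\in[0,p\wedge2)$, \eqref{gro} holds with $\sup_tK_t\in L^{p/(p-\theta)}$.
\item[$(v)$] $Y_1\notin\D^{1,1}$.
\end{itemize}
\end{Theorem}

For $p=2$, this proves the negative parts of (A) and (B). The example then satisfies all the assumptions of \cite[Theorem 5.1]{MPR} except $(H_1)$, which therefore cannot be dropped.

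We will arrange that $Y_1$ is a Cantor function of $W_1$. Its singular derivative is passed on through infinitely many time intervals, on rarer and rarer events, and never appears in the data. This use of Cantor sets recalls Whitney's example \cite{Whitney}. Property $(iv)$ relies on the size of a Girsanov density on rare events, which is the mechanism behind \cite{HT}.

\begin{proof}
For quantities indexed by $k\geq1$, we write $X\preceq X'$ if $|X|\leq e^{Ck\log(k+1)}X'$ with $C$ independent of $k$.

\vspace{0.5em}
\emph{Step 1: rare events.} Let $s_k=2-1/k$, $\tau_k=1/(2k(k+1))$ and $t_k=s_k+\tau_k$. The intervals $S_k=(s_k,t_k]$ and $S_k'=(t_k,s_{k+1}]$ have length $\tau_k$ and partition $(1,2)$. Let $\zeta_k$ and $\zeta_k'$ be the increments of $W$ over them. Let $\Q$ be the Girsanov measure under which $W$ has drift $1$ on $\bigcup_kS_k$ and no drift elsewhere.

Fix a smooth function $\varphi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $\lambda\in\{1,2,4\}$, set
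\[
\chi_{k,\lambda}:=\prod_{i\leq k}\varphi\Big(\frac{i^3(\zeta_i-i)}\lambda\Big),\qquad\Omega_k:=\{|\zeta_i-i|\leq4i^{-3}\text{ for all }i\leq k\},\qquad\pi_k:=\P(\Omega_k).
\]
Then $\chi_{k,2}=1$ where $\chi_{k,1}\neq0$, and $\chi_{k,4}=1$ where $\chi_{k,2}\ne0$. Also $\chi_{k,\lambda}+|\nabla\chi_{k,\lambda}|\preceq\1_{\Omega_k}$.

The density of $\zeta_i$ is proportional to $e^{-i(i+1)x^2}$, which varies by a bounded factor on $\{|x-i|\leq4i^{-3}\}$. On $\Omega_k$, the density of $\Q$ restricted to $\Fc_{t_k}$ is $e^{k^2/2+O(k)}$. Consequently
\[
\log(1/\pi_k)\sim k^5/5,\qquad\E^\Q[\chi_{k,1}]=\pi_k\,e^{k^2/2+O(k)}.
\]
Define
\[
v_k:=\Big(\E^\Q[\chi_{k,1}]\prod_{i\leq k}\tau_i\Big)^{-1},\qquad V_k:=v_k\,\chi_{k,1}\prod_{i<k}\zeta_i',\qquad M_k:=\prod_{i<k}(1+\zeta_i'^{\,2}),\qquad\rho_k:=\pi_k^{-1/p}e^{-k^2/4}.
\]
By independence of the increments under $\Q$,
\begin{equation}\label{mart}
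\E^\Q[\tau_1V_1\,|\,\Fc_1]=1,\qquad\E^\Q[\tau_{k+1}V_{k+1}\,|\,\Fc_{s_{k+1}}]=V_k\zeta_k' .
\end{equation}
We have $v_k=\pi_k^{-1}e^{-k^2/2+O(k\log k)}$, $\rho_k\to\infty$ and $\rho_k\leq Cv_k$. Moreover $|V_k|\leq v_kM_k\1_{\Omega_k}$, $|\nabla V_k|\preceq v_kM_k\1_{\Omega_k}$ and $|\nabla M_k|\leq kM_k$. Finally, $M_k$ is independent of $\Omega_k$, so that for every $r\geq1$,
\begin{equation}\label{small}
\|M_k\1_{\Omega_k}\|_r\preceq\pi_k^{1/r},\qquad\text{and in particular}\qquad\|\rho_kM_k\1_{\Omega_k}\|_p\preceq e^{-k^2/4}.
\end{equation}

\emph{Step 2: singular functions.} Put $N_0=1$. For $k\geq1$, let $N_k=2^{j_k}$ be the least power of $2$ such that
\[
N_k\geq4N_{k-1},\qquad N_k\geq2^k\max\big(v_k/\rho_k,\ v_{k+1}/\rho_{k+1}\big).
\]
Since $\log(1/\pi_k)\sim k^5/5$, we have $N_k=\pi_k^{-(1-1/p)+o(1)}$.

Let $\nu$ be the law of $\sum_{i\geq1}e_i2^{-i}$, where $e_i=0$ if $i=j_k+2$ for some $k\geq1$, and the other $e_i$ are independent fair bits. This measure is singular and has no atoms. Take a smooth $1$-periodic function $\varsigma$ with $|\varsigma|\leq1$, equal to $1$ on $[0,\frac14]$ and to $-1$ on $[\frac12,\frac34]$. Put $r_0=1$ and $r_k(x)=\varsigma(N_kx)$. For $k\geq1$ we then have $r_k=(-1)^{e_{j_k+1}}$, $\nu$-a.e. Define
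\[
c_k(x):=\int_{(-\infty,x]}r_k\,d\nu\quad(k\geq0),\qquad b_k:=r_{k-1}r_k,\quad\alpha_k:=c_{k-1}-b_kc_k\quad(k\geq1).
\]
For $k\geq1$, each dyadic interval of length $1/N_k$ has $\nu$-mass at most $2^k/N_k$, and $r_k$ has zero $\nu$-integral on it. Hence $|c_k|\leq2^k/N_k$, which also holds for $k=0$. Since $r_k^2=1$ $\nu$-a.e., we have $dc_{k-1}=b_k\,dc_k$. So $\alpha_k$ is of class $C^1$, although $c_{k-1}$ and $c_k$ are singular, and
\begin{equation}\label{alpha}
\alpha_k'=-b_k'c_k,\qquad|b_k'|\leq CN_k,\qquad|\alpha_k'|\leq C2^k .
\end{equation}
With $\epsilon_k:=2^kv_k/N_k$, the choice of $N_k$ gives
\begin{equation}\label{size}
v_k|c_k|\leq\epsilon_k\leq\rho_k,\qquad v_k(|c_{k-1}|+|\alpha_k|)\leq C\rho_k .
\end{equation}
From now on, $c_k$, $b_k$ and $\alpha_k$ are evaluated at $W_1$.

\vspace{0.5em}
\emph{Step 3: the data and the solution.} Let $\psi$ be smooth, supported in $[1,5]$ and equal to $1$ near $[2,4]$. Let $\vartheta$ be smooth and compactly supported, with $\vartheta(x)=x$ on $[-2,2]$. Set $f=0$ on $[0,1]\cup\{2\}$ and $f(t,z)=z$ on each $S_k$. On $S_k'$, set
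\begin{equation}\label{generator}
f(t,z):=\chi_{k,2}\ \psi\Big(\frac z{\rho_kM_k}\Big)\Big[V_k\alpha_k+b_k\,\epsilon_kM_k\,\vartheta\Big(\frac{z-3\rho_kM_k}{\epsilon_kM_k}\Big)\Big].
\end{equation}
By \eqref{size}, the bracket is bounded by $C\rho_kM_k$, so $\partial_zf$ is bounded. For fixed $z$, \eqref{generator} vanishes unless $\rho_kM_k\leq z$. Only finitely many $k$ then contribute, each of them a bounded $C^1$ function of Brownian increments with bounded gradient. This proves $(i)$.

Let $\bar Z=3\rho_kM_k\chi_{k,4}$ on $S_k'$ and $\bar Z=0$ elsewhere. Put $\bar Y_t=\int_0^t\bar Z_sdW_s$ and
\[
\xi:=\bar Y_2=\sum_k3\rho_kM_k\chi_{k,4}\,\zeta_k' .
\]
By \eqref{small}, this series converges in $\D^{1,p}$. Define $\tilde Y_2=0$ and
\[
\tilde Y_t:=\begin{cases}
\E[c_0\,|\,\Fc_t],&t\in[0,1],\\
c_{k-1}\,\E^\Q[\tau_kV_k\,|\,\Fc_t],&t\in S_k,\\
V_k\big((s_{k+1}-t)c_{k-1}+(W_t-W_{t_k})c_k\big),&t\in S_k' .
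\end{cases}
\]
By \eqref{mart}, $\tilde Y$ is continuous on $[0,2)$. Let $\tilde Z$ be its diffusion coefficient. On $S_k$, the pair $(\tilde Y,\tilde Z)$ solves the BSDE with generator $z$ and terminal value $\tau_kV_kc_{k-1}$. On $S_k'$, we have $d\tilde Y=-V_kc_{k-1}dt+V_kc_kdW$. By \eqref{small}, \eqref{size} and Lemma \ref{apriori}, the $\S^p\times\H^p$ norm of $(\tilde Y,\tilde Z)$ on $S_k\cup S_k'$ is $\preceq e^{-k^2/4}$. So $(\tilde Y,\tilde Z)\in\S^p\times\H^p$, with continuity at time $2$.

Let $(Y,Z)=(\bar Y+\tilde Y,\bar Z+\tilde Z)$. On $S_k'$, at points where $\chi_{k,2}\neq0$, we have
\[
Z-3\rho_kM_k=V_kc_k,\qquad|V_kc_k|\leq\epsilon_kM_k\leq\rho_kM_k .
\]
Thus, in \eqref{generator} at $z=Z$, the cut-off $\psi$ is locally equal to $1$ and $\vartheta$ is locally the identity. It follows that $f(t,Z_t)=\chi_{k,2}V_k(\alpha_k+b_kc_k)=V_kc_{k-1}$. Where $\chi_{k,2}=0$, both sides vanish. Hence $(Y,Z)$ is the solution of \eqref{bsde}.

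In particular $Y_1=c_0(W_1)$, where $c_0$ is the distribution function of $\nu$. Suppose that $Y_1\in\D^{1,1}$. Lemma \ref{sobolev}$(i)$ with $h_t=t\wedge1$ would show that $c_0$ is a.s.\ absolutely continuous on $[W_1,W_1+1]$. This is false, which proves $(v)$.

\vspace{0.5em}
\emph{Step 4: bounds on $\nabla f$.} Only the intervals $S_k'$ matter. We differentiate \eqref{generator}, and all the resulting terms vanish outside $\Omega_k\cap\{\rho_kM_k\leq z\leq5\rho_kM_k\}$.
\begin{itemize}
\item By \eqref{alpha}, the derivative in $W_1$ is bounded by $C(2^kv_k+N_k\epsilon_k)M_k\preceq v_kM_k$. At $z=Z$ it equals $\chi_{k,2}V_k(\alpha_k'+b_k'c_k)=0$.
\item By \eqref{size}, the terms obtained by differentiating $\chi_{k,2}$, $V_k$ and $M_k$ are $\preceq\rho_kM_k$.
\item A further derivative in $z$ multiplies these bounds by at most $C/(\epsilon_kM_k)$.
\end{itemize}
Therefore, for $t\in S_k'$,
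\begin{equation}\label{three}
|\nabla f(t,Z_t)|\preceq\rho_kM_k\1_{\Omega_k},\qquad|\nabla f(t,z)|\preceq v_kM_k\1_{\Omega_k}\1_{\{z\geq\rho_k\}},\qquad|\partial_z\nabla f(t,z)|\preceq N_k\1_{\Omega_k}.
\end{equation}
The first bound and \eqref{small} give $(ii)$.

The last two bounds give \eqref{hol} with $K\preceq v_k^{1-\theta}N_k^\theta M_k\1_{\Omega_k}$ on $S_k'$. The $L^r$ norm of this variable is at most $\pi_k^{1/r-(1-\theta/p)+o(1)}$. This is summable in $k$ when $r<p/(p-\theta)$, which proves $(iii)$.

The second bound gives \eqref{gro} with $K\preceq v_k\rho_k^{-\theta}M_k\1_{\Omega_k}$ on $S_k'$. The norm of this variable in $L^{p/(p-\theta)}$ is
\[
\preceq v_k\rho_k^{-\theta}\pi_k^{1-\theta/p}\preceq e^{-(2-\theta)k^2/4},
\]
which is summable. This proves $(iv)$.
\end{proof}

\begin{Remark}
The exponent $a$ in {\rm(K)} is also optimal for $1<\theta<p\wedge2$. For $\beta\in(0,1)$, put $\ell_k=\rho_k\pi_k^\beta$. Use $|z-Z|\leq\ell_k+\ell_k^{1-\theta}|z-Z|^\theta$ together with the first and third bounds of \eqref{three}. This gives \eqref{K} with $\sup_tG_t\in L^{\bar q}$ for $\bar q<p\wedge(1-\beta)^{-1}$, and with $\sup_tK_t\in L^r$ for $1/r>1/a+\beta(\theta-1)$. Since $\beta$ is arbitrarily small, every $r<a$ is reached. The case $\theta=0$ of $(iv)$ shows that $\bar q=1$ cannot be allowed in {\rm(K)}, even when $K=0$.
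\end{Remark}

\subsection{Comparison with earlier results}

With $p=q=2$, the alternative (H) of Theorem \ref{main} gives \cite[Theorem 5.1]{MPR} without $(H_2)$ and without differentiability in $u$. This is the easier part of the theorem, since (H) supplies the bound that Proposition \ref{key} has to produce. Corollary \ref{cor:holder} with $\theta=1$ gives the differentiability result of \cite{EPQ} with second moments only. In the Brownian setting, Corollary \ref{cor:growth} with $\theta=0$ covers (GS), with no continuity assumption on $\nabla f$.

Above the critical exponent, H\"older's inequality bounds the quotients \eqref{frozen} in some $\A^r$ with $r>1$, and the usual stability estimate applies. At the critical exponent, both \eqref{hol} and \eqref{gro} only give a bound in $L^1(\mu_h)$. Yet the first condition is sufficient and the second is not. The difference is that under \eqref{hol} the critical term becomes smaller when the increment is subdivided, which is the content of \eqref{gain}.

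Two points are not addressed here. We have shown that the exponent $a$ in (K) is optimal for every $p$, and that the scale $L^r(\mu)$ is exactly settled for $p=2$. We do not claim that the time exponent $b$ is optimal when it is varied on its own. Nor do we treat quadratic generators, for which Lemma \ref{volterra} does not absorb the dependence on $z$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{volterra}]
The computation is the usual one for $L^r$ solutions \cite{BDHPS}, with explicit constants. Let $\beta=1/((r-1)\delta)$, and let $\bar y,\bar z,\bar R$ be $y,z,R$ multiplied by $e^{\beta(t-t_0)}$. Then $d\bar y=(\beta\bar y-\bar R)dt+\bar z\,dW$ and $\bar y_{t_1}=0$. Apply It\^o's formula to $\varrho^r$, where $\varrho=(|\bar y|^2+\eps)^{1/2}$. The stochastic integral is a martingale because $(y,z)\in\S^r\times\H^r$, and $\varrho_{t_1}\leq\varrho_{t_0}$. With integrals and norms taken over $[t_0,t_1]\times\Omega$, we obtain
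\[
\beta\int\varrho^{r-2}|\bar y|^2d\mu+\frac{r-1}2\int\varrho^{r-2}|\bar z|^2d\mu\leq\int\varrho^{r-1}|\bar R|\,d\mu\leq\|\varrho\|_r^{r-1}\|\bar R\|_r .
\]
By H\"older's inequality,
\[
\|\bar z\|_r^2\leq\|\varrho\|_r^{2-r}\int\varrho^{r-2}|\bar z|^2d\mu\leq\frac2{r-1}\|\varrho\|_r\|\bar R\|_r .
\]
Letting $\eps\downarrow0$ gives $\|\bar y\|_r\leq\beta^{-1}\|\bar R\|_r\leq\delta\|\bar R\|_r$, and then $\|\bar z\|_r\leq\sqrt{2\delta}\,\|\bar R\|_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sobolev}]
Identity $(i)$ is clear for cylindrical functionals. It passes to the limit in $L^1(\P_h)$ by Lemma \ref{wlemma}$(i)$.

For $(ii)$, differentiate at $\eps=0$ the equality $\E[\phi X^\eps]=\E[X\phi^{-\eps}\exp(\eps W(h)-\eps^2|h|_H^2/2)]$. The difference quotients of the factor which multiplies $X$ converge in every $L^{r'}$ with $r'<\infty$.

For $(iii)$, let $\mathcal G_j=\sigma(W(h_1),\dots,W(h_j))$ and $X_j=\E[X\,|\,\mathcal G_j]$. Test \eqref{ibp} on $\varphi(W(h_1),\dots,W(h_j))$, with $\varphi$ in a countable dense subset of $C_c^\infty(\R^j)$. This shows that $X_j$, as a function on $\R^j$, has the distributional gradient $(\E[\partial_{h_k}X\,|\,\mathcal G_j])_{k\leq j}$. By cut-off and mollification, $X_j\in\D^{1,q}$. By martingale convergence, $X_j\to X$ and $\nabla X_j\to\sum_k(\partial_{h_k}X)h_k$ in $L^q$.
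\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHPS} P.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica. $L^p$ solutions of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 108 (2003), 109--129.

\bibitem{EPQ} N.~El Karoui, S.~Peng and M.-C.~Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{GS} C.~Geiss and A.~Steinicke. Malliavin derivative of random functions and applications to L\'evy driven BSDEs. \emph{Electron. J. Probab.} 21 (2016). arXiv:1404.4477.

\bibitem{GS2} C.~Geiss and A.~Steinicke. Existence, uniqueness and Malliavin differentiability of L\'evy-driven BSDEs with locally Lipschitz driver. \emph{Stochastics} 92 (2020), 418--453.

\bibitem{GY} S.~Geiss and J.~Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} 272 (2021). arXiv:1409.5322.

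\bibitem{GZ} S.~Geiss and X.~Zhou. Regularity of stochastic differential equations on the Wiener space by coupling. arXiv:2412.10836.

\bibitem{HT} Y.~Hu and S.~Tang. Existence of solution to scalar BSDEs with $L\exp\big(\sqrt{\frac2\lambda\log(1+L)}\big)$-integrable terminal values. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{Mas} T.~Mastrolia. Density analysis of non-Markovian BSDEs and applications to biology and finance. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1602.06101.

\bibitem{MPR} T.~Mastrolia, D.~Possama\"i and A.~R\'eveillac. On the Malliavin differentiability of BSDEs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 464--492. arXiv:1404.1026.

\bibitem{PP} E.~Pardoux and S.~Peng. Backward stochastic differential equations and quasilinear parabolic partial differential equations. In \emph{Stochastic Partial Differential Equations and Their Applications}, Lect. Notes Control Inf. Sci. 176, Springer (1992), 200--217.

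\bibitem{Sugita} H.~Sugita. On a characterization of the Sobolev spaces over an abstract Wiener space. \emph{J. Math. Kyoto Univ.} 25 (1985), 717--725.

\bibitem{Whitney} H.~Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.} 1 (1935), 514--517.

\bibitem{Yano} S.~Yano. Notes on Fourier analysis (XXIX): an extrapolation theorem. \emph{J. Math. Soc. Japan} 3 (1951), 296--305.

\bibitem{Young} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{Zh} X.~Zhou. Coupling of forward-backward stochastic differential equations on the Wiener space, and application on regularity. arXiv:2506.10213.

\end{thebibliography}

\end{document}
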